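\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{D}[Th]{Definition}
\newtheorem{R}[Th]{Remark}
\newtheorem{E}[Th]{Example}
\newtheorem*{Problem}{Finiteness Problem for Centers}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\RR}{\mathcal R}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Center Problem on Almost All Intervals]{Center Problem for Abel Differential Equations on Almost All Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $Q'$ is a polynomial with simple roots, then for polynomials $P$ of any bounded degree the composition conjecture for the Abel equation $v'=P'v^2+Q'v^3$ holds on all but finitely many intervals. The exceptional set cannot be omitted. It follows that for a generic $Q$ of any degree the conjecture holds for every polynomial $P$. We prove a similar theorem for analytic coefficients. In both cases the whole set of centers is described by finitely many moments.
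\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $P,Q$ be holomorphic functions on a simply connected domain $U\subset\C$. Consider the Abel equation
\begin{equation}\label{abel}
\frac{dv}{dx}=P'(x)\,v^2+Q'(x)\,v^3 .
\end{equation}
By an interval $[a,b]$ we mean a pair of points of $U$ joined by a path in $U$; the choice of the path is immaterial. The first return map $v(a)\mapsto v(b)$ has the form $v+\sum_{k\ge1}c_kv^{k+1}$. Each $c_k$ is an integer linear combination of iterated integrals of $dP$ and $dQ$ over $[a,b]$, see \cite{B1}. In particular,
\begin{equation}\label{c12}
c_1=P(b)-P(a),\qquad c_2=Q(b)-Q(a)+c_1^2 .
\end{equation}

\begin{D}
Equation \eqref{abel} has a {\em center} on $[a,b]$ if all $c_k$ vanish. The center is {\em universal} if all iterated integrals of $dP,dQ$ over $[a,b]$ vanish. Polynomials $P,Q$ satisfy the {\em composition condition} on $[a,b]$ if $P,Q\in\C[W]$ for a polynomial $W$ with $W(a)=W(b)$.
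\end{D}

The composition condition produces a universal center, see \cite{AL}, \cite{B1}. Briskin, Fran\c{c}oise and Yomdin \cite{BFY} studied polynomial Abel equations as a model of the Poincar\'e center-focus problem. Their {\em composition conjecture} says that this condition accounts for all centers. Gin\'e, Grau and Santallusia \cite{GGS} found a counterexample; see also \cite{G}.

Universal centers are well understood. Cima, Gasull and Ma\~nosas \cite{CGM} described them by finitely many moments for polynomial and trigonometric coefficients. Brudnyi \cite{B2} did so for a much wider class, which includes analytic coefficients. These results leave the following question open.

\begin{Problem}
For which equations and intervals is every center universal? When is the set of {\em all} centers defined by vanishing of finitely many moments?
\end{Problem}

The linearized question is the polynomial moment problem. It was solved by Christopher \cite{C} for noncritical endpoints and by Pakovich and Muzychuk \cite{PM} in general. Pakovich \cite{P} solved the parametric center problem for real polynomials. The results closest to ours fix one coefficient of \eqref{abel} and let the other vary. Blinov, Briskin and Yomdin \cite{BBY} treat the case in which the variable coefficient is small. Briskin, Roytvarf and Yomdin \cite{BRY} show, under arithmetic restrictions on the degrees, that non-composition centers are finite in number. Briskin, Pakovich and Yomdin \cite{BPY} bound the dimension of the set of such centers. The last two papers work with the center equations at infinity, and these do not detect isolated centers.

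Here we fix $Q$ and let the interval vary. We show that outside an exceptional set of intervals there are no non-universal centers at all, isolated or not. The polynomial $Q'$ is only assumed to have simple roots. No restrictions are placed on the degrees or on the size of the coefficients. The results are stated in Sections 2 and 3.

The proof contracts the interval to a nondegenerate critical point of $Q$ along the complex curve $Q(a)=Q(b)$. This leads to an equation on $[-1,1]$ with $Q=x^2$ and with $P$ depending on a formal parameter. For that equation we study the return map over $[-x,x]$ as a function of $x$. In the presence of a center this map is the identity at the three points $x=-1,0,1$, which bounds the powers of a large prime $\ell$ in the denominators of its coefficients. A direct computation shows that the bound is violated unless $P$ is even.

The use of primes in an arithmetic progression to show that an integral does not vanish comes from the moment problem, see \cite{FPYZ}. Our bound for denominators is an elementary $\ell$-adic form of the Schwarz lemma at several points, familiar from transcendence proofs.

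\section{Center Problem for Polynomial Coefficients}

\begin{Th}\label{poly}
Let $Q\in\C[x]$ be a nonconstant polynomial such that all roots of $Q'$ are simple, and let $m\ge1$. There is a finite set $E\subset\C^2$ with the following property. For all $(a,b)\notin E$ with $a\ne b$ and all $P\in\C[x]$ of degree at most $m$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] equation \eqref{abel} has a center on $[a,b]$;
\item[(b)] it has a universal center on $[a,b]$;
\item[(c)] $P$ and $Q$ satisfy the composition condition on $[a,b]$;
\item[(d)] $Q(a)=Q(b)$ and $\int_a^bQ^kP'\,dx=0$ for $0\le k\le m-1$.
\end{itemize}
\end{Th}

The intervals that matter are those with $Q(a)=Q(b)$. They form an algebraic curve, and the theorem solves the center problem at all but finitely many of its points. The next example shows that a better qualitative statement is impossible.

\begin{E}
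The counterexample of \cite{GGS} is the non-universal center on $[-1,1]$ with
\[
P'=40x^4-30x^2+2,\qquad Q'=x(x^2-1)(75x^6-75x^4+13x^2+3).
\]
All roots of this $Q'$ are simple. Thus Theorem \ref{poly} applies to it, and $(-1,1)\in E$ for $m\ge5$.
\end{E}

For generic data we obtain the composition conjecture with no bound on $\deg P$.

\begin{Cor}\label{gen}
{\rm (1)} Let $Q$ be as in Theorem \ref{poly}, and let $a$ be transcendental over the field generated by the coefficients of $Q'$. Then for every $b\ne a$ and every $P\in\C[x]$, equation \eqref{abel} has a center on $[a,b]$ if and only if the composition condition holds.

{\rm (2)} Let $n\ge2$ and $Q_t=x(x-1)\sum_{i=0}^{n-2}t_ix^i$. If $t_0,\dots,t_{n-2}$ are algebraically independent over $\Q$, then the same equivalence holds on $[0,1]$ for $Q=Q_t$ and every $P\in\C[x]$. For each $m$ it holds for all $P$ of degree at most $m$ and all $t$ in a nonempty Zariski open subset of $\C^{n-1}$.
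\end{Cor}

\begin{R}
These results do not classify all polynomial centers. We do not determine the set $E$, which depends on $m$. We also do not treat the components of the curve $Q(a)=Q(b)$ that meet the diagonal only at multiple roots of $Q'$.
\end{R}

\section{Center Problem for Analytic Coefficients}

Let $Q$ be holomorphic on $U$, and let $c\in U$ satisfy $Q'(c)=0$, $Q''(c)\ne0$. The analytic curve
\[
Z_Q:=\Bigl\{(a,b)\in U\times U:\ \frac{Q(a)-Q(b)}{a-b}=0\Bigr\}
\]
is smooth at $(c,c)$. Denote by $C$ its irreducible component through this point. Given a finite-dimensional complex vector space $\V$ of holomorphic functions on $U$, put
\[
\V_C:=\{P\in\V:\ P(a)=P(b)\ \text{for all}\ (a,b)\in C\},\qquad N:=\dim(\V/\V_C).
\]

\begin{Th}\label{anal}
There is a closed discrete set $E\subset C$ such that for all $(a,b)\in C\setminus E$ and all $P\in\V$ the following conditions are equivalent:
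\begin{itemize}
\item[(a)] equation \eqref{abel} has a center on $[a,b]$;
\item[(b)] it has a universal center on $[a,b]$;
\item[(c)] $P\in\V_C$;
\item[(d)] $\int_a^bQ^kP'\,dx=0$ for $0\le k\le N-1$.
\end{itemize}
If $U=\C$, and $Q$ and all elements of $\V$ are polynomials, then $E$ can be taken finite.
\end{Th}

Thus the set of centers in $\V$ is a linear subspace that does not depend on the interval. It has codimension $N$, so the number of moments in (d) is optimal.

\begin{E}
Let $Q=\cos x$, $c=0$, and let $\V$ be the space of complex trigonometric polynomials of degree at most $m$. Then $C=\{a+b=0\}$ and $N=m$. For all $b$ outside a discrete subset of $\C$, equation \eqref{abel} with $P\in\V$ has a center on $[-b,b]$ if and only if $P$ is even.
\end{E}

\begin{R}
Theorem \ref{anal} does not extend to arbitrary components of $Z_Q$. For a trigonometric polynomial $Q$, the line $b=a+2\pi$ is a component that misses the diagonal. The non-universal trigonometric centers of Alwash \cite{A} exist at every point of this line.
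\end{R}

We deduce Theorem \ref{anal} from a statement about formal families. Let $\RR:=\C[x][[\e]]$. For $P,Q\in\RR[\e^{-1}]$ we compute iterated integrals over $[-1,1]$ term by term in $\e$. This gives $c_k\in\C((\e))$, and a center again means that all $c_k$ vanish.

\begin{Th}\label{formal}
Let $P\in\RR[\e^{-1}]$. If the equation
\begin{equation}\label{model}
\frac{dv}{dx}=P'(x)\,v^2+2x\,v^3
\end{equation}
has a center on $[-1,1]$, then $P(-x)=P(x)$.
\end{Th}

The degrees in $x$ of the coefficients of $P$ need not be bounded, and $P$ may have a pole at $\e=0$. Both features are needed in Section 6.

\section{Polynomials with Integral Derivatives}

In this section $\ell$ is an odd prime. An {\em $\ell$-ring} is a valuation ring $\OO$ of the field $\C$ whose maximal ideal $\mathfrak m$ contains $\ell$. Integers prime to $\ell$ are units of $\OO$.

\begin{Lm}\label{ring}
A finitely generated subring $A\subset\C$ is contained in an $\ell$-ring for all but finitely many $\ell$.
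\end{Lm}

\begin{proof}
By the Nullstellensatz there is a ring homomorphism $A\to\overline{\Q}$. Its image is integral over $\Z[1/M]$ for some integer $M\ge1$. If $\ell\nmid M$, then $\ell$ is not invertible in this image, and hence not in $A$. So $\ell$ lies in a prime ideal of $A$. By Chevalley's extension theorem \cite[Th.~10.2]{M}, some valuation ring of $\C$ contains $A$ and has this prime ideal inside its maximal ideal.
\end{proof}

\begin{Lm}\label{three}
Let $\OO$ be an $\ell$-ring and $1\le h\le\ell$ an integer. Suppose that $\psi\in\C[x]$ satisfies $\psi^{(i)}(x_0)\in\OO$ for all $i\ge0$ and $x_0\in\{-1,0,1\}$. If $\deg\psi<3h\ell$, then $\ell^{h-1}\psi\in\OO[x]$.
\end{Lm}

\begin{proof}
Suppose not, and let $u$ be a coefficient of $\psi$ of least valuation. Then $(\ell^{h-1}u)^{-1}\in\mathfrak m$. The polynomial $\psi/u$ lies in $\OO[x]$ and has a nonzero reduction $\bar\psi$ modulo $\mathfrak m$.

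For $i<h\ell\le\ell^2$, the exponent of $\ell$ in $i!$ is $\lfloor i/\ell\rfloor\le h-1$. Hence the Taylor coefficient $\psi^{(i)}(x_0)/(i!\,u)$ of $\psi/u$ lies in $\mathfrak m$. Therefore $(x-x_0)^{h\ell}$ divides $\bar\psi$. The points $-1,0,1$ are distinct modulo $\mathfrak m$, so $\deg\psi\ge3h\ell$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{formal}}

For a series $F$ we write $F=F_++F_-$, where $F_+$ is even and $F_-$ is odd in $x$. Subtracting an element of $\C((\e))$, we may assume that $P(0)=0$. We suppose that \eqref{model} has a center and $P_-\ne0$, and derive a contradiction.

\subsection{The Return Map over Symmetric Intervals}
Consider an equation $dy/dx=f(x,y)$ with $f\in y^2\RR[[y]]$. Let $\phi(x_1,x_2;y)$ be the value at $x_2$ of the formal solution that equals $y$ at $x_1$. Then
\[
\partial_{x_2}\phi=f(x_2,\phi),\qquad \partial_{x_1}\phi=-f(x_1,y)\,\partial_y\phi .
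\]
Hence $\Phi(x,y):=\phi(-x,x;y)$ satisfies
\begin{equation}\label{Phi}
\partial_x\Phi=f(x,\Phi)+f(-x,y)\,\partial_y\Phi,\qquad \Phi(0,y)=y .
\end{equation}
Put $\Phi=y+\gamma$ and $g:=xf$. Multiplying \eqref{Phi} by $x$ and using Taylor's formula, we get
\begin{equation}\label{gamma}
x\,\partial_x\gamma=2g_-+\gamma\,\partial_yg_+-g_+\,\partial_y\gamma+\mathcal N,
\end{equation}
where
\[
\mathcal N:=\sum_{i\ge2}\gamma^i\,\frac{\partial_y^ig_+}{i!}+\sum_{i\ge1}\gamma^i\,\frac{\partial_y^ig_-}{i!}+g_-\,\partial_y\gamma .
\]
The maps $\Phi(1,\cdot)$ and $\Phi(-1,\cdot)$ are mutually inverse. So if the equation has a center on $[-1,1]$, then
\begin{equation}\label{pts}
\Phi(x_0,y)=y\quad\text{for}\quad x_0=-1,0,1 .
\end{equation}

\subsection{The Case $P\in\e\RR$}
The substitution $y=v(1+2x^2v^2)^{-1/2}$ is the same at $x=1$ and $x=-1$, so it preserves the center. It transforms \eqref{model} into the equation with
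\[
f=P'(x)\,y^2(1-2x^2y^2)^{1/2}.
\]
Write $P_-\equiv\e^\beta p\pmod{\e^{\beta+1}}$, where $\beta\ge1$ and $p\ne0$ is an odd polynomial. Then $g_+$ is divisible by $\e$ and $g_-$ by $\e^\beta$. By \eqref{gamma} and induction on the power of $y$, the series $\gamma$ is divisible by $\e^\beta$. Hence $x\,\partial_x\gamma\equiv2g_-\pmod{\e^{\beta+1}}$, and \eqref{pts} gives
\[
\int_0^1p'(x)(1-2x^2y^2)^{1/2}\,dx=0 .
\]
No Taylor coefficient of $(1-z)^{1/2}$ vanishes, so $\int_0^1p'(x)x^{2k}\,dx=0$ for all $k\ge0$. Since $p'$ is an even polynomial, this yields $\int_0^1|p'|^2dx=0$. Thus $p=0$, a contradiction.

\subsection{Normalization in the Remaining Case}
Now let $P\notin\e\RR$. Multiplying $v$ by a power of $\e$ and changing notation, we obtain a center for
\[
\frac{dv}{dx}=P'v^2+2\e^\alpha x\,v^3,\qquad P\in\RR\setminus\e\RR,\quad \alpha\ge0,
\]
still with $P(0)=0$ and $P_-\ne0$. By \eqref{c12}, $P(1)=P(-1)$. Therefore the substitution $y=v/(1+Pv)$ preserves the center. It gives $f=2\e^\alpha xy^3/(1-Py)$, that is,
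\begin{equation}\label{g}
g=2\e^\alpha x^2\sum_{k\ge0}P^ky^{k+3}.
\end{equation}

Let $d_0x^n$ be the leading term of the polynomial $P|_{\e=0}$. This polynomial is nonzero, vanishes at $0$ and takes equal values at $\pm1$, so $n\ge2$. Let $\e^\beta$ be the lowest power of $\e$ occurring in $P_-$, and let $d_1x^j$ be the leading term of its coefficient. The number $j$ is odd. If $n$ is even, then either $\beta>0$ or $j<n$.

Set $s:=\beta+(n+1)\alpha$. {\em From now on we compute modulo $\e^{s+1}$.} Then $P$ has finitely many monomials. Let $L$ be an integer greater than all their degrees in $x$. Let $A\subset\C$ be the ring generated by their coefficients together with $d_0^{-1}$ and $d_1^{-1}$. These data are fixed before the prime $\ell$ is chosen. Below $\ell$ is a large prime and $\OO\supset A$ is an $\ell$-ring given by Lemma \ref{ring}.

Replace $g$ by $\tau g$ in \eqref{gamma} and expand the solution in powers of $\tau$. This gives a decomposition $\gamma=\sum_{t\ge1}\gamma_t$, where $\gamma_t=O(y^{2t+1})$ vanishes at $x=0$ and
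\[
x\,\partial_x\gamma_1=2g_- .
\]
For $t\ge1$, the series $x\,\partial_x\gamma_{t+1}$ is a sum of terms
\begin{equation}\label{terms}
\pm\, g_\pm\,\partial_y\gamma_t\qquad\text{and}\qquad \gamma_{t_1}\cdots\gamma_{t_i}\,\frac{\partial_y^ig_\pm}{i!},\quad t_1+\dots+t_i=t .
\end{equation}
Denote by $\psi_{\sigma,k}\in\C[x]$ the coefficient of $\e^\sigma y^{k+1}$ in $\gamma$, for $\sigma\le s$.

\begin{Lm}\label{int}
{\rm (1)} All derivatives of $\psi_{\sigma,k}$ at $-1,0,1$ belong to $\OO$.

{\rm (2)} If $D<\ell^2$, then the coefficient of $\e^\sigma x^Dy^{k+1}$ in $\gamma_t$ belongs to $\ell^{-t}\OO$.
\end{Lm}

\begin{proof}
Let $B:=\OO[\e]/(\e^{s+1})$, so that $f\in B[x][[y]]$.

(1) Fix $x_0\in\{-1,0,1\}$ and put $\Phi_i:=(\partial_x^i\Phi)(x_0,y)$. By \eqref{pts}, $\Phi_0=y$. Differentiate \eqref{Phi} $i$ times and set $x=x_0$. This expresses $\Phi_{i+1}$ as a polynomial with integer coefficients in the partial derivatives of $f$ at $(\pm x_0,y)$ and in $\Phi_u$, $\partial_y\Phi_u$ with $u\le i$. By induction, $\Phi_i\in B[[y]]$ for all $i$.

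(2) The series $\partial_y^ig_\pm/i!$ have coefficients in $\OO$. By induction on $t$ and \eqref{terms}, the coefficients of $x\,\partial_x\gamma_t$ of degree less than $\ell^2$ in $x$ lie in $\ell^{1-t}\OO$. To pass to $\gamma_t$ we divide the coefficient of $x^D$ by $D$, and $\ell^2\nmid D$ for $0<D<\ell^2$.
\end{proof}

Define the {\em weight} of a monomial by
\[
w(\e^\sigma x^Dy^{k+1}):=nk-D+L\sigma,
\]
and the weight of a series as the least weight of its monomials. For any series $F,F_1,\dots,F_i$ we have
\begin{equation}\label{add}
w(F_1\cdots F_i\,\partial_y^iF)\ge w(F_1)+\dots+w(F_i)+w(F).
\end{equation}
By the choice of $L$, each monomial $\e^\sigma x^D$ of $P$ satisfies $n-D+L\sigma\ge0$, with equality only for $x^n$. Hence \eqref{g} gives
\[
w(g)\ge w_+:=2n-2+L\alpha>0 .
\]

\subsection{The Case of Odd $n$}
By \eqref{terms} and \eqref{add}, $w(\gamma_t)\ge tw_+$. By Dirichlet's theorem there are arbitrarily large primes $\ell=nk+2$. The monomial $\e^\alpha x^\ell y^{k+3}$ has weight $w_+$, so it can occur only in $\gamma_1$. It is odd in $x$ and has coefficient $2d_0^k$ in $g$. Its coefficient in $\gamma$ is therefore $4d_0^k/\ell\notin\OO$.

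On the other hand, $w(\gamma)\ge w_+$ implies $\deg\psi_{\alpha,k+2}\le\ell$. By Lemma \ref{int}(1) and Lemma \ref{three} with $h=1$, we get $\psi_{\alpha,k+2}\in\OO[x]$. This is a contradiction.

\subsection{The Case of Even $n$}
Each monomial $\e^\sigma x^D$ of $P_-$ satisfies $n-D+L\sigma\ge n-j+L\beta$, with equality only for $\e^\beta x^j$. The number $n-j+L\beta$ is positive. Thus
\[
w(g_-)\ge w_-:=w_++n-j+L\beta>w_+ .
\]
The part of $g_+$ of weight $w_+$ and the part of $g_-$ of weight $w_-$ are
\begin{align*}
G_+&=2\e^\alpha\sum_{k\ge0}d_0^k\,x^{nk+2}y^{k+3},\\
G_-&=2\e^{\alpha+\beta}d_1\sum_{k\ge1}k\,d_0^{k-1}x^{n(k-1)+j+2}y^{k+3}.
\end{align*}
We claim that
\begin{equation}\label{wt}
w(\gamma_t)\ge w_-+(t-1)w_+,
\end{equation}
and that the parts $\Gamma_t$ of $\gamma_t$ of exactly this weight satisfy
\begin{equation}\label{rec}
x\,\partial_x\Gamma_1=2G_-,\qquad x\,\partial_x\Gamma_{t+1}=\Gamma_t\,\partial_yG_+-G_+\,\partial_y\Gamma_t .
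\end{equation}
This follows by induction on $t$. Indeed, each term of $x\,\partial_x\gamma_{t+1}$ that comes from $\mathcal N$ has at least two factors derived from $g_-,\gamma_1,\dots,\gamma_t$. By \eqref{add} its weight is at least $2w_-+(t-1)w_+$, which exceeds $w_-+tw_+$.

For integers $k_0\ge1$ and $k_1,\dots,k_n\ge0$ put
\[
K_i:=\sum_{u=0}^i(k_u+2),\qquad D_i:=n(k_0-1)+j+2+\sum_{u=1}^i(nk_u+2).
\]
Iterating \eqref{rec}, we obtain
\begin{equation}\label{sum}
\Gamma_{n+1}=2^{n+2}\e^sd_1\sum_{k_0,\dots,k_n}d_0^{\,k_0+\dots+k_n-1}\,
\frac{k_0\prod_{i=1}^n(k_i+2-K_{i-1})}{D_0D_1\cdots D_n}\;x^{D_n}y^{K_n+1}.
\end{equation}

Let $r$ be the least positive residue of $j+2$ modulo $n$. It is odd, so $1\le r\le n-1$. Take a large prime $\ell\equiv1\pmod n$ and define the positive integers
\[
k_0^*:=1+\frac{r\ell-j-2}{n},\qquad k_1^*=\dots=k_n^*:=\frac{2(\ell-1)}{n}.
\]
Let $K_i^*$, $D_i^*$ be the corresponding values of $K_i$, $D_i$. Then $D_i^*=(r+2i)\ell$. Put $K:=K_n^*$ and $D:=D_n^*=(r+2n)\ell$, so that $D<\ell^2$. We examine the coefficient $\theta$ of the monomial
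\[
\mu:=\e^sx^Dy^{K+1}
\]
in $\gamma$. The weight of $\mu$ is $w_-+nw_+$. By \eqref{wt}, $\mu$ does not occur in $\gamma_t$ for $t>n+1$. By Lemma \ref{int}(2), the series $\gamma_t$ with $t\le n$ contribute to $\theta$ an element of $\ell^{-n}\OO$. The contribution of $\gamma_{n+1}$ consists of the terms of \eqref{sum} with $D_n=D$.

In such a term all $D_i$ are less than $\ell^2$. So its coefficient lies in $\ell^{-n}\OO$ unless $\ell$ divides each of $D_0,\dots,D_n$. Suppose that it does. Since $\ell\equiv1\pmod n$, the positive integers $D_0/\ell$ and $(D_i-D_{i-1})/\ell$, $1\le i\le n$, satisfy
\[
\frac{D_0}{\ell}\equiv r,\qquad \frac{D_i-D_{i-1}}{\ell}\equiv2\pmod n .
\]
They are therefore at least $r$ and $2$, respectively. Their sum is $r+2n$, so equality holds in each case. Hence $k_i=k_i^*$ for all $i$.

For this single remaining term we have, modulo $\ell$,
\begin{align*}
nk_0^*&\equiv n-j-2,\\
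n(k_i^*+2-K_{i-1}^*)&\equiv(2-i)(2n-2)-(3n-j-2),\qquad 1\le i\le n .
\end{align*}
The right-hand sides do not depend on $\ell$. They are odd, since $n$ is even and $j$ is odd, and in particular they are nonzero. So for large $\ell$ the numerator of this term is a unit of $\OO$, as are $2$, $d_0$ and $d_1$. Its denominator is $\ell^{n+1}$ times a unit. We conclude that $\ell^{n+1}\theta$ is a unit of $\OO$, whence
\begin{equation}\label{pole}
\ell^n\psi_{s,K}\notin\OO[x].
\end{equation}

Finally, $w(\gamma)\ge w_-$ and $w(\mu)=w_-+nw_+$. For large $\ell$ this gives
\[
\deg\psi_{s,K}\le D+nw_+\le(3n-1)\ell+nw_+<3(n+1)\ell .
\]
By Lemma \ref{int}(1) and Lemma \ref{three} with $h=n+1$, we get $\ell^n\psi_{s,K}\in\OO[x]$. This contradicts \eqref{pole} and proves Theorem \ref{formal}. \qed

\section{Proof of Theorem \ref{anal}}

Let $\widetilde C$ be the normalization of $C$. It is a connected Riemann surface, and iterated integrals over $[a,b]$ are holomorphic functions on it. Let $\mathcal M$ be the field of meromorphic functions on $\widetilde C$. In the polynomial case we take instead the field of rational functions on the algebraic curve $C$, which contains these iterated integrals. The zeros and poles of a nonzero element of $\mathcal M$ project to a closed discrete subset of $C$. In the polynomial case this subset is finite. We construct $E$ as a finite union of such sets.

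Choose a local biholomorphism $\chi$ with $\chi(0)=c$ and $Q(\chi(z))=Q(c)+z^2$. Near $(c,c)$ the curve $C$ is parameterized by
\[
a=\chi(-\e),\qquad b=\chi(\e).
\]
Laurent expansion in $\e$ embeds $\mathcal M$ in the algebraically closed field $\mathcal P:=\bigcup_{M\ge1}\C((\e^{1/M}))$. By the identity theorem, $P\in\V$ belongs to $\V_C$ if and only if $P\circ\chi$ is even.

Choose a basis $P_1,\dots,P_\nu$ of $\V$ such that $P_{N+1},\dots,P_\nu$ span $\V_C$. Write
\[
P=\sum_{i=1}^\nu\xi_iP_i,\qquad P_i(\chi(z))=\sum_{j\ge0}p_{ij}z^j .
\]
The sequences $(p_{ij})_{j\ \rm odd}$ are linearly independent for $i\le N$ and vanish for $i>N$.

\subsection{Implications Valid on the Whole Curve}
Let $P\in\V_C$. For small $\e$, the path $x\mapsto(P,Q)(\chi(\e x))$, $x\in[-1,1]$, consists of an arc followed by the same arc reversed. Hence all its iterated integrals vanish. By the identity theorem they vanish on all of $\widetilde C$. This proves (c)$\Rightarrow$(b).

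The coefficients $c_k$ and the moments in (d) are linear combinations of iterated integrals. So (b) implies (a) and (d).

\subsection{Proof of (a)$\Rightarrow$(c)}
We regard the $c_k$ as elements of $\mathcal M[\xi_1,\dots,\xi_\nu]$. Let $\xi\in\mathcal P^\nu$ be a common zero of all $c_k$. Its coordinates lie in $\C((\e^{1/M}))$ for some $M$.

Substitute $\chi(\e x)$ for the independent variable in \eqref{abel} and multiply $v$ by $\e$. We obtain equation \eqref{model} on $[-1,1]$ with $P$ replaced by
\[
\widehat P:=\e^{-1}\sum_{i=1}^\nu\xi_i\sum_{j\ge0}p_{ij}\e^jx^j\ \in\ \C[x][[\e^{1/M}]][\e^{-1}].
\]
The coefficients of its return map are $\e^{-k}c_k(\xi)$. Indeed, this is true for complex $\xi$ and small complex $\e\ne0$, and both sides are polynomials in $\xi$. Hence the new equation has a center.

Apply Theorem \ref{formal} with $\e^{1/M}$ in place of $\e$. It shows that $\widehat P$ is even, that is, $\sum_i\xi_ip_{ij}=0$ for all odd $j$. Linear independence over $\C$ persists over $\mathcal P$, so $\xi_1=\dots=\xi_N=0$.

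By the Nullstellensatz there are integers $\kappa,k_0\ge1$ and identities
\[
\xi_i^{\kappa}=\sum_{k=1}^{k_0}B_{ik}\,c_k,\qquad B_{ik}\in\mathcal M[\xi_1,\dots,\xi_\nu],\quad 1\le i\le N .
\]
Include in $E$ the poles of the finitely many coefficients of the $B_{ik}$. At any other point of $C$ these identities can be evaluated. There (a) implies $\xi_1=\dots=\xi_N=0$, which is (c).

\subsection{Proof of (d)$\Rightarrow$(c)}
We may assume that $N\ge1$. The function $u:=Q(a)=Q(b)$ is nonconstant on $\widetilde C$. Put
\[
M_k(P):=\frac1{k!}\int_a^b(u-Q)^kP'\,dx .
\]
For $k\ge1$ the integrand vanishes at both endpoints, so $dM_k(P)/du=M_{k-1}(P)$. Also $M_0(P)\equiv0$ if and only if $P\in\V_C$. It follows that the functions $M_{N-1}(P_i)$, $1\le i\le N$, are linearly independent over $\C$. Their Wronskian with respect to $u$ is therefore not identically zero. Up to sign it equals
\[
\Delta:=\det\bigl(M_k(P_i)\bigr)_{0\le k\le N-1,\ 1\le i\le N}.
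\]
Include the zeros of $\Delta$ in $E$.

Condition (d) says that $M_k(P)=0$ for $k\le N-1$. For $i>N$ all $M_k(P_i)$ vanish, by the implication (c)$\Rightarrow$(b). Hence outside $E$ condition (d) forces $\xi_1=\dots=\xi_N=0$. This proves Theorem \ref{anal}. \qed

\section{Proofs of Results of Section 2}

\begin{proof}[Proof of Theorem \ref{poly}]
Condition (c) implies (b), and (b) implies (a) and (d). By \eqref{c12}, each of the four conditions implies $Q(a)=Q(b)$. So it suffices to deduce (c) from (a) and from (d) at all but finitely many points of $Z_Q$. If $\deg Q=1$, this set is empty.

Let $n:=\deg Q\ge2$, and let $C$ be one of the finitely many irreducible components of $Z_Q$. The form of top degree in the equation of $Z_Q$ is proportional to $(a^n-b^n)/(a-b)$. It does not vanish at $(1,1)$, $(1,0)$ or $(0,1)$. Hence $a$ and $b$ are nonconstant on $C$, and the projective closure of $C$ does not meet the line $a=b$ at infinity. By B\'ezout's theorem, $C$ contains a point $(c,c)$. Then $Q'(c)=0$, and $Q''(c)\ne0$ by hypothesis.

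Apply Theorem \ref{anal} to $C$ and to the space $\V$ of polynomials of degree at most $m$. Constants belong to $\V_C$, so $N\le m$. Thus, outside a finite subset of $C$, each of (a) and (d) implies $P\in\V_C$.

By the polynomial form of L\"uroth's theorem \cite[\S1.2]{S}, there is a polynomial $W$ with $\C(P,Q)=\C(W)$ and $P,Q\in\C[W]$. Since $W$ is a rational function of $P$ and $Q$, the equality $W(a)=W(b)$ holds at all but finitely many points of $C$, and hence on all of $C$. This is (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{gen}]
(1) Let $F$ be the field generated by the coefficients of $Q'$, and fix $m$. Consider the pairs $(a,b)$ with $a\ne b$ that carry a non-composition center with $\deg P\le m$. By Theorem \ref{poly} they form a finite set. This set is invariant under all automorphisms of $\C$ over $F$. Hence the coordinates of its points are algebraic over $F$. As $m$ is arbitrary, (1) follows.

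(2) Let $t_0,\dots,t_{n-2}$ be algebraically independent. The roots of $Q_t'$ are simple, because this is so for the specialization $x^n-x$. Choose $a,b$ algebraically independent over $\Q(t)$ and put
\[
Q(x):=Q_t\Bigl(\frac{x-a}{b-a}\Bigr).
\]
The field $F$ generated by the $n$ coefficients of $Q'$ has transcendence degree at most $n$. The field $F(a,b)=\Q(t,a,b)$ has transcendence degree $n+1$. Since $\int_a^bQ'\,dx=0$, the number $b$ is algebraic over $F(a)$. Therefore $a$ is transcendental over $F$, and (1) applies to $Q$ on $[a,b]$. Centers and the composition condition are preserved by affine changes of $x$. This proves the first claim.

For fixed $m$, the pairs $(t,P)$ with $\deg P\le m$ that give a center form an algebraic set. Those that satisfy the composition condition form a constructible set. So the set of $t$ admitting a non-composition center with $\deg P\le m$ is constructible. It contains no point with algebraically independent coordinates, and hence no nonempty Zariski open set. Consequently it is not Zariski dense, which proves the second claim.
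\end{proof}

\end{document}
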